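\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\rot}{\operatorname{rot}}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\R}{\mathbb R}
\newcommand{\vphi}{\varphi}
\newcommand{\ve}{\varepsilon}

\title[Attracting regimes of optimal dimension]
{Attracting regimes of optimal dimension for the damped-driven
2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
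For the Navier--Stokes system with viscosity $\nu$ and Rayleigh friction
$\mu$ on a periodic planar domain $\Omega$, the numbers of determining modes
and nodes and the dimension of the global attractor are bounded by a multiple
of $\mathbf F_\infty|\Omega|/(\mu\nu)$, where
$\mathbf F_\infty=\|\rot f\|_\infty$. The known lower bounds of this order are
dimensions of unstable manifolds and say nothing about the motion that is
observed. We prove that the same order is attained by attracting regimes.
For suitable smooth steady forces there is an open set of initial data in which
every solution has at least $c\,\mathbf F_\infty|\Omega|/(\mu\nu)$ exponentially
growing directions, and almost every solution has an $\omega$-limit set of at
least this fractal dimension. The same bound holds for the topological dimension
of every attractor meeting this set, in particular of every minimal one.
The constant $c$ is absolute, and the conclusions are stable under perturbations
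of the force.
\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

In this paper we show that the known upper bounds for the number of degrees of
freedom of the two-dimensional damped-driven Navier--Stokes system
\begin{equation}\label{NSE}
\partial_tu+u\cdot\nabla u+\nabla p=\nu\Delta u-\mu u+f,\qquad\div u=0,
\end{equation}
are attained by stable regimes of motion. The term $\mu u$, $\mu>0$, is the
Rayleigh friction of the Stommel--Charney model of ocean circulation. The domain
$\Omega=[0,L/\gamma]\times[0,L]$ is periodic, the force is steady, and $u$ and
$f$ have zero mean. We write $\mathbf F_\infty=\|\rot f\|_\infty$.

Ilyin and Titi \cite{IT} proved that a number of Fourier modes or nodes of order
$\mathbf F_\infty|\Omega|/(\mu\nu)$ is determining for \eqref{NSE}. The fractal
dimension of the global attractor $\mathcal A$ obeys a bound of the same order.
On the square torus it reads (see \cite{IMT} and \cite[Remark 3.2]{IT})
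\begin{equation}\label{upper}
\dim_F\mathcal A\le\Bigl(\frac6{\pi^3}\Bigr)^{1/2}
\frac{\mathbf F_\infty|\Omega|}{\mu\nu}\,.
\end{equation}
The order in \eqref{upper} is sharp \cite{IMT}. The proof follows Babin and
Vishik \cite{BV} and Liu \cite{Liu}: one exhibits a steady state with many
unstable eigenvalues. The recent lower bounds in \cite{KISZ} are of the same
kind. Such a bound is compatible with the convergence of almost all solutions to
a single stable steady state.

What one wants to know is the dimension of the regime on which solutions settle.
The question goes back to Kolmogorov's seminar of 1958--59. In Arnold's account
\cite{Arn} it asks whether the dimension of the \emph{minimal} attractors grows
as the viscosity decreases. Ruelle's bounds \cite{Ru} raise a similar question
for large domains: is the number of positive Lyapunov exponents proportional to
the volume?

We show that for \eqref{NSE} both kinds of growth occur, at the optimal rate.
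Whenever $\mu L^2/\nu$ is large, we construct on the square torus a smooth steady
force with $\mathbf F_\infty\le5\mu^2$ and a nonempty open set of initial data in
which almost every $u_0$ satisfies
\begin{equation}\label{main}
c\,\frac{\mathbf F_\infty|\Omega|}{\mu\nu}\le\dim_F\omega(u_0)\le
\Bigl(\frac6{\pi^3}\Bigr)^{1/2}\frac{\mathbf F_\infty|\Omega|}{\mu\nu}\,.
\end{equation}
Here $\omega(u_0)$ is the limit set of the single solution starting at $u_0$, and
$c>0$ is an absolute constant. The same lower bound holds for the number of
growing directions of every solution from this open set, and for the topological
dimension of every attractor that meets it. No symmetry is imposed on the
solutions. The precise statement is Theorem~\ref{T:main}.

Chaos in the two-dimensional Navier--Stokes system has recently been established
by a computer-assisted construction of a homoclinic tangle \cite{Cad}, and for
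random forces \cite{Stoch}. These results do not address the optimal order of the
dimension. Our proof uses several known ideas. Prescribing the equation on a
center space through a quadratic system is the method of realization of vector
fields of Pol\'a\v cik \cite{Pol}, applied to convection by Vakulenko \cite{Vak}.
Arrays of weakly coupled chaotic units appear in \cite{BS}, \cite{MZ}, \cite{TZ},
and arrays of distant unstable vortices in \cite{KISZ}. The main work here is to
produce one vortex with an attracting chaotic regime, and to couple arbitrarily
many copies of it at a distance independent of their number.

In section~\ref{S:array} we deduce the main theorem from a statement about one
vortex in the plane. That statement is proved in section~\ref{S:vortex}. The
Appendix in section~\ref{S:App} contains two lemmas on fast variables and the
construction of the vorticity profile.

\section{Degrees of freedom of attracting regimes for the damped
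Navier--Stokes equations}\label{S:array}

Let $\mathcal C$ be the space of continuous periodic divergence-free vector
fields on $\Omega$ with zero mean, with the norm $\|\cdot\|_\infty$. For smooth
$f$ the system \eqref{NSE} generates a semigroup $S_t$ of smooth maps of
$\mathcal C$ with precompact orbits. For $t>0$ the map $S_t$ is Lipschitz from
$L_2$ to $\mathcal C$ on bounded sets, and its derivative is smoothing in the
same way. Hence fractal dimensions of compact invariant sets and exponential
growth rates are the same in $L_2$ and in $\mathcal C$.

\begin{definition}
A property holds for \emph{almost every} $u_0$ in an open subset of $\mathcal C$
if the exceptional set is null for every Gaussian measure on $\mathcal C$ with
full support. A compact invariant set is \emph{stable} if each of its
neighborhoods contains all orbits that start in some smaller neighborhood.
\end{definition}

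Every attractor, minimal or not, is stable in this sense.

\subsection*{Expanding traps}
Products of normed spaces carry the maximum norm.

\begin{definition}\label{D:trap}
Let $\mathcal U$ be a nonempty bounded open set in a Banach space $\mathcal X$,
and let $\Phi:\mathcal U\to\mathcal X$ have a uniformly continuous derivative.
We call $\mathcal U$ an \emph{expanding trap of index $N$} for $\Phi$ if
$\operatorname{dist}(\Phi(\mathcal U),\mathcal X\setminus\mathcal U)>0$ and there
are constants $b\ge1$, $M>10b$ and linear maps $\alpha_z:\mathcal X\to\R^N$ such
that
\begin{equation}\label{trap}
\begin{aligned}
|\alpha_{\Phi(z)}D\Phi(z)\xi-M\alpha_z\xi|&\le b\|\xi\|,\\
\|D\Phi(z)\xi\|&\le M|\alpha_z\xi|+b\|\xi\|
\end{aligned}
\end{equation}
for $z\in\mathcal U$, $\xi\in\mathcal X$. The maps $\alpha_z$ are required to be
uniformly continuous in $z$, to have norm at most $b$, and to have right inverses
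of norm at most $3/2$.

An evolution equation \emph{has an expanding trap} $\mathcal U$ if, for some
$T>0$, the solutions starting in $\mathcal U$ are uniformly bounded on $[0,T]$
and $\mathcal U$ is an expanding trap for the time-$T$ map.
\end{definition}

All our equations have polynomial nonlinearities. For them the uniform continuity
of $D\Phi$ follows from the boundedness of solutions by Gronwall's lemma. Three
properties are immediate from the definition.
\begin{itemize}
\item[(a)] A trap for $\Phi$ is a trap, with slightly larger $b$, for every map
that is $C^1$-close to $\Phi$ and has a uniformly continuous derivative. The
required closeness depends only on the distance in Definition~\ref{D:trap}, on
$M$ and $b$, and on the modulus of continuity of $\alpha$.
\item[(b)] If $\mathcal U$ is a trap for $\Phi$, then
$\mathcal U\times\{\|\eta\|<1\}$ is a trap of the same index for
$(z,\eta)\mapsto(\Phi(z),0)$.
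\item[(c)] If $\mathcal U$ is a trap of index one for $\Phi$, then $\mathcal U^N$
is a trap of index $N$ for $\Phi\times\dots\times\Phi$. The quantities listed in
(a) do not depend on $N$.
\end{itemize}

We set
\[
\Con_z=\{\xi:\ \|\xi\|\le2|\alpha_z\xi|\},\qquad\kappa=M-2b,\qquad
\Lambda_0=(M+1)b.
\]
Since $M>10b$, we have $(M+2b)/\kappa<3/2$ and $\Lambda_0<\kappa^2$. By
\eqref{trap}, $\|D\Phi\|\le\Lambda_0$, and for $\xi\in\Con_z$
\begin{equation}\label{cone}
D\Phi(z)\xi\in\Con_{\Phi(z)},\qquad
|\alpha_{\Phi(z)}D\Phi(z)\xi|\ge\kappa|\alpha_z\xi|.
\end{equation}

\subsection*{One vortex in the plane}
Until the statement of Theorem~\ref{T:main} we take $\mu=1$. Let
$\langle x\rangle=(1+|x|^2)^{1/2}$. We denote by $Y$ the space of continuous
divergence-free fields on $\R^2$ with $\langle x\rangle^{5/2}v(x)\to0$ at
infinity, normed by $\sup\langle x\rangle^{5/2}|v|$. We denote by $\mathcal Z$
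the space of measurable matrix fields with
$\sup\langle x\rangle^3|F|<\infty$. Thus $v\otimes w\in\mathcal Z$ for
$v,w\in Y$. The heat semigroup is strongly continuous on $Y$ and grows at most
polynomially.

Let $P$ be the Helmholtz--Leray projection and
$\mathcal K(t)=e^{-t}e^{\nu t\Delta}P\div$. The kernel of
$e^{\nu t\Delta}P\div$ is bounded by $C(\sqrt t+|x|)^{-3}$, see
\cite[Ch.~11]{LR}. Splitting the convolution at $|y|=|x|/2$ we obtain
\begin{equation}\label{oseen}
\sup_x\langle x\rangle^3|\mathcal K(t)F|\le
Ct^{-1/2}e^{-t/2}\|F\|_{\mathcal Z}.
\end{equation}
Since $\mathcal K(t)$ is smoothing and $3>5/2$, it is compact from $\mathcal Z$
to $Y$. In the plane, the system \eqref{NSE} with $f=\div F_0$ takes the form
\begin{equation}\label{cell}
W(t)=e^{-t}e^{\nu t\Delta}W(0)+
\int_0^t\mathcal K(t-s)\bigl(F_0-W\otimes W\bigr)(s)\,ds.
\end{equation}

\begin{proposition}\label{P:cell}
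There are $\nu=\nu_0>0$, a matrix field $F_0\in C_c^\infty(\R^2)$ with
$\|\rot\div F_0\|_\infty<5$, and an equivalent norm on $Y$, for which
\eqref{cell} has an expanding trap $\mathcal U\subset Y$ of index one.
Moreover, $|\alpha_W\xi|\le|\ell\xi|$ for all $W\in\mathcal U$, where
$\ell:Y\to\R^n$ is a fixed bounded linear map.
\end{proposition}

This is proved in section~\ref{S:vortex}. We fix these data and the corresponding
time $T$.

\subsection*{Periodic arrays of vortices}
Let $\nu=\nu_0$ and let $\Omega$ be tiled by $N$ squares of side $D$. We put
$Q=[-D/2,D/2)^2$, take $D$ so large that $\operatorname{supp}F_0\subset Q$, and
consider the force
\begin{equation}\label{force}
f+\div F',\qquad f(x)=\sum_{a\in\mathbb Z^2}(\div F_0)(x-Da),
\end{equation}
where $F'$ is a small smooth periodic matrix field on $\Omega$. Then
$\|\rot f\|_\infty<5$.

Let $\mathcal X=Y^N$ be the space of families $W=(W_a)_{a\in\mathbb Z^2}$,
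$W_a\in Y$, that are periodic in $a$ with the periods of $\Omega$. Define
\[
\Sigma W(x)=\sum_{a\in\mathbb Z^2}W_a(x-Da).
\]
The series converges uniformly. An integrable divergence-free field has zero
integral, so $\Sigma$ is a bounded map from $\mathcal X$ to $\mathcal C$. It is
onto, and hence open. Indeed, if $\psi$ is the periodic stream function of
$v\in\mathcal C$ and $\beta\in C_c^\infty$ satisfies $\sum_a\beta(x-Da)=1$, then
$W_a=\nabla^\perp(\beta\,\psi(\cdot+Da))$ gives $\Sigma W=v$.

We assign to each square the part of the interaction that lives on it:
\[
I_a(W)(x)=\mathbf 1_Q(x)\sum_{a'\ne a''}
W_{a+a'}(x-Da')\otimes W_{a+a''}(x-Da'').
\]
With $F_a'=\mathbf 1_QF'(\cdot+Da)$ we consider the system
\begin{equation}\label{lift}
\begin{aligned}
W_a(t)={}&e^{-t}e^{\nu t\Delta}W_a(0)\\
&+\int_0^t\mathcal K(t-s)
\bigl(F_0+F_a'-W_a\otimes W_a-I_a(W)\bigr)(s)\,ds.
\end{aligned}
\end{equation}
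If $u=\Sigma W$, then
$\sum_a(W_a\otimes W_a+I_a(W))(x-Da)=u\otimes u$. So $\Sigma$ maps solutions of
\eqref{lift} to solutions of \eqref{NSE} with the force \eqref{force}. Writing
$\Phi$ for the time-$T$ map of \eqref{lift}, we have
\begin{equation}\label{semi}
\Sigma\circ\Phi=S_T\circ\Sigma.
\end{equation}

\begin{lemma}\label{L:array}
There are $D_0$ and $\ve_0>0$, independent of $N$, such that for
$D_0\le D\le2D_0$ and $\|F'\|_\infty\le\ve_0$ the set $\mathcal U^N$ is an
expanding trap of index $N$ for $\Phi$, with $M$ and $b$ independent of $N$.
Moreover, for some $C_*$,
\begin{equation}\label{obs}
\|\xi\|\le C_*\|\Sigma\xi\|_\infty\qquad
\text{for all }W\in\mathcal U^N,\ \xi\in\Con_W.
\end{equation}
\end{lemma}

\begin{proof}
Below, $C$ is independent of $N$ and $D$. For $x\in Q$,
\begin{equation}\label{tails}
\sum_{a'\ne0}\langle x-Da'\rangle^{-5/2}\le CD^{-5/2}.
\end{equation}
In each term of $I_a$ at least one of $a'$, $a''$ is nonzero. Hence
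$|I_a(W)(x)|\le C\langle x\rangle^{-5/2}D^{-5/2}\|W\|^2$, and
\[
\max_a\|I_a(W)\|_{\mathcal Z}\le CD^{-2}\|W\|^2.
\]
The same bound holds for the associated bilinear form, and
$\|F'_a\|_{\mathcal Z}\le CD^3\|F'\|_\infty$. We apply \eqref{oseen} and the
singular Gronwall lemma in $\mathcal X$ to \eqref{lift} and to its linearization.
It follows that on $\mathcal U^N$ the map $\Phi$ differs in $C^1$ from the product
of the time-$T$ maps of \eqref{cell} by at most $C(D^{-2}+D^3\|F'\|_\infty)$, once
this quantity is small. Properties (c) and (a) give the first assertion.

By the theorems of Hahn--Banach and Riesz, $\ell$ is given by integrating
$\langle x\rangle^{5/2}v$ against finite measures. So for each $\ve>0$ there are
$r_\ve$ and $C_\ve$ with
$|\ell v|\le C_\ve\sup_{|x|\le r_\ve}|v|+\ve\|v\|$. If $D>2r_\ve$, then
\eqref{tails} gives $|\xi_a(x)|\le\|\Sigma\xi\|_\infty+CD^{-5/2}\|\xi\|$ for
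$|x|\le r_\ve$. For $\xi\in\Con_W$ we obtain
\[
\|\xi\|\le2\max_a|\ell\xi_a|\le
2C_\ve\|\Sigma\xi\|_\infty+2(\ve+CC_\ve D^{-5/2})\|\xi\|.
\]
Taking $\ve=1/8$ and then $D_0$ large proves \eqref{obs}.
\end{proof}

We set $\mathcal O=\Sigma(\mathcal U^N)$. This set is open in $\mathcal C$. By
\eqref{semi} and the openness of $\Sigma$, it contains the closure of
$S_T\mathcal O$.

\subsection*{Growing directions}
Let $u_0=\Sigma W$ with $W\in\mathcal U^N$. The range of a right inverse of
$\alpha_W$ of norm at most $3/2$ is an $N$-dimensional subspace of $\Con_W$. For
$\xi$ in this subspace, \eqref{cone}, \eqref{semi} and \eqref{obs} give
\[
\|DS_{jT}(u_0)\Sigma\xi\|_\infty\ge(2bC_*)^{-1}\kappa^j\|\xi\|,\qquad j\ge0.
\]
Thus the equation linearized along $S_tu_0$ has an $N$-dimensional space of
solutions that grow at the exponential rate $T^{-1}\log\kappa$ or faster.

\subsection*{Limit sets}
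We need \eqref{trap} for finite differences. We increase $b$ slightly, keeping
$M>10b$. By the uniform continuity of $D\Phi$ there is $\delta_0>0$ such that
\eqref{trap} remains true with $\xi=z_1-z_2$ and with $\Phi(z_1)-\Phi(z_2)$ in
place of $D\Phi(z)\xi$, whenever $z_1,z_2$ lie in a closed ball in
$\mathcal U^N$ with center $z$ and radius at most $\delta_0$. We take $\delta_0$
so small that the closed balls of radius $\delta_0$ centered in
$\Phi(\mathcal U^N)$ lie in $\mathcal U^N$.

Call a pair $(z,z')$ \emph{unstable} if $z'$ lies in such a ball with center $z$
and $z-z'\in\Con_z$. When $\Phi$ is applied to an unstable pair, the cone
condition is preserved, $|\alpha_z(z-z')|$ is multiplied by at least $\kappa$, and
the distance is multiplied by at most $\Lambda_0$. The new pair is again unstable
if its distance is at most $\delta_0$.

For $\delta>0$ let $n(\delta)$ be the largest integer $n$ with
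$C_*\delta\Lambda_0^n\le\delta_0$. Since $\Lambda_0<\kappa^2$, for all small
$\delta$ we have
\begin{equation}\label{count}
\kappa^{n(\delta)}>\delta^{-1/2}.
\end{equation}
Suppose that $\dim_F\omega(u_0)<N/2$. Then for some rational $\delta$ satisfying
\eqref{count}, the set $\omega(u_0)$ is covered by at most $\delta^{-N/2}$ open
balls of diameter $\delta$ with centers in a fixed countable dense set. The points
$S_{jT}u_0$ lie in the union of these balls for all $j\ge j_0$. Fix $\delta$, the
balls and $j_0$, and let $\mathcal B$ be the Borel set of all $u_0$ with this last
property. There are countably many such sets. We show that
$\mathcal B\cap\mathcal O$ is null for any Gaussian measure $\mathbf g$ with full
support.

The Cameron--Martin space of $\mathbf g$ is dense in $\mathcal C$, and
$\mathbf g$ is quasi-invariant under shifts by its elements \cite{Bog}. Since
$\Sigma$ is open, the preimage of this space is dense in $\mathcal X$. Given a
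point of $\mathcal U^N$, we perturb the range of a right inverse of $\alpha$ at
that point. This gives an open ball $B\subset\mathcal U^N$ about the point and an
$N$-dimensional subspace $\mathcal P$ such that $\mathcal P\subset\Con_W$ for all
$W\in B$ and $\Sigma\mathcal P$ lies in the Cameron--Martin space. By \eqref{obs},
$\Sigma$ is injective on $\mathcal P$.

Split a slice $(W+\mathcal P)\cap B$ into countably many pieces, so small that any
two points of one piece form an unstable pair under $\Phi^j$ for $0\le j\le j_0$.
Let $n=n(\delta)$. Suppose that $z,z'$ belong to one piece and that, for each
$i=0,\dots,m$, the fields $\Sigma\Phi^{j_0+in}(z)$ and $\Sigma\Phi^{j_0+in}(z')$
lie in a common ball of our family. If the pair is unstable at time $j_0+in$, its
distance at that time is at most $C_*\delta$ by \eqref{obs}. By the choice of $n$
it then remains unstable for $n$ more steps. By induction it is unstable up to
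time $j_0+mn$, and therefore
\[
\|z-z'\|\le2|\alpha_z(z-z')|\le2bC_*\delta\,\kappa^{-mn}.
\]
So the part of $\Sigma^{-1}\mathcal B$ in one piece is covered by at most
$\delta^{-(m+1)N/2}$ sets of diameter $C\kappa^{-mn}$. Its $N$-dimensional
Lebesgue measure is at most $C(\delta^{-1/2}\kappa^{-n})^{mN}$, which tends to
zero as $m\to\infty$ by \eqref{count}.

It follows that $\mathcal B'=\mathcal B\cap\Sigma B$ is Lebesgue null on every
translate of $\Sigma\mathcal P$. By Fubini's theorem $\mathbf g(\mathcal B'-v)=0$
for some $v\in\Sigma\mathcal P$, and by quasi-invariance
$\mathbf g(\mathcal B')=0$. Countably many of the open sets $\Sigma B$ cover
$\mathcal O$. Hence $\dim_F\omega(u_0)\ge N/2$ for almost every
$u_0\in\mathcal O$.

\subsection*{Stable invariant sets}
By a \emph{disc} of radius $\delta\le\delta_0/2$ at $z$ we mean a $2$-Lipschitz
map $\sigma:[-\delta,\delta]^N\to\mathcal U^N$ with $\sigma(0)=z$ and
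$\alpha_z(\sigma(s)-z)=s$, where the closed ball of radius $2\delta$ about $z$
lies in $\mathcal U^N$. By the finite difference form of \eqref{trap},
\[
g(s):=\alpha_{\Phi(z)}\bigl(\Phi(\sigma(s))-\Phi(z)\bigr)=Ms+e(s),
\qquad e(0)=0,\quad\operatorname{Lip}e\le2b.
\]
By the contraction principle, $g^{-1}$ is defined on
$[-\kappa\delta,\kappa\delta]^N$ and is $\kappa^{-1}$-Lipschitz. The map
$\Phi\circ\sigma\circ g^{-1}$ has Lipschitz constant at most $(M+2b)/\kappa<2$.
Thus the image of a disc of radius $\delta$ contains a disc of radius
$\min(\kappa\delta,\delta_0/2)$.

Let $A$ be a stable set containing $\Sigma z$, where $z\in\mathcal U^N$. A right
inverse of $\alpha_z$ provides arbitrarily small discs at $z$. Iterating them and
using stability, we obtain discs $\sigma_j$ of radius $\delta_0/2$ such that
$\Sigma\sigma_j$ lies within $1/j$ of $A$. The chords of a disc lie in the cone at
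its center, so \eqref{obs} gives
\[
(bC_*)^{-1}|s-s'|\le\|\Sigma\sigma_j(s)-\Sigma\sigma_j(s')\|_\infty\le C|s-s'|.
\]
By the Arzel\`a--Ascoli theorem, a subsequence of $\Sigma\sigma_j$ converges to an
embedding of the $N$-dimensional cube into $A$.

\medskip
It remains to restore the parameters. With $\lambda=(\nu/(\nu_0\mu))^{1/2}$, the
substitution
\[
u(x,t)=\mu\lambda\,\tilde u(x/\lambda,\mu t),\qquad
f(x)=\mu^2\lambda\,\tilde f(x/\lambda)
\]
reduces \eqref{NSE} to the case $\mu=1$, $\nu=\nu_0$. It multiplies $\rot f$ by
$\mu^2$ and $F'$ by $\mu\nu/\nu_0$. We have proved the following result.

\begin{theorem}\label{T:main}
There are absolute constants $C_1,c_1,c_2>0$ with the following property. Let
$\nu,\mu>0$, and let $\Omega$ be tiled by $N$ equal squares of side $l$, where
\[
C_1(\nu/\mu)^{1/2}\le l\le2C_1(\nu/\mu)^{1/2}.
\]
Then there is a smooth steady force $f$ of zero mean, $l$-periodic in both
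variables and independent of $N$, with $\mathbf F_\infty\le5\mu^2$. There is also
a nonempty open set $\mathcal O\subset\mathcal C$, containing the closure of
$S_T\mathcal O$ for some $T>0$, such that for the system \eqref{NSE}:
\begin{itemize}
\item[(i)] for every $u_0\in\mathcal O$ the equation linearized along $S_tu_0$ has
an $N$-dimensional space of solutions, each nonzero element $v$ of which satisfies
$\liminf_{t\to\infty}t^{-1}\log\|v(t)\|_{L_2}\ge c_1\mu$;
\item[(ii)] for almost every $u_0\in\mathcal O$ we have
$\dim_F\omega(u_0)\ge N/2$;
\item[(iii)] every stable compact invariant set that meets $\mathcal O$ contains a
homeomorphic image of the $N$-dimensional cube.
\end{itemize}
The same holds, with the same $\mathcal O$, for every force $f+\div F'$ with
smooth periodic $F'$ and $\|F'\|_\infty\le c_2\mu\nu$.
\end{theorem}

\begin{corollary}
Let $\Omega=[0,L]^2$ and $\mu L^2/\nu\ge C_1^2$. Then there are a smooth steady
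force with $\mathbf F_\infty\le5\mu^2$ and a nonempty open set of initial data in
which \eqref{main} holds almost everywhere, with $c=1/(40C_1^2)$.
\end{corollary}

\begin{proof}
Let $l_0=C_1(\nu/\mu)^{1/2}$ and $N=\lfloor L/l_0\rfloor^2$. Then
$l_0\le l\le2l_0$ and
$N/2\ge\mu L^2/(8C_1^2\nu)\ge c\,\mathbf F_\infty L^2/(\mu\nu)$. The upper bound
follows from \eqref{upper}.
\end{proof}

\begin{remark}
Since $S_T$ maps $\mathcal O$ strictly into itself, the limit set of $\mathcal O$
is an attractor, and (iii) applies to every attractor contained in it. By (i),
every ergodic invariant measure that charges $\mathcal O$ has at least $N$
positive Lyapunov exponents. For fixed $\nu$, $\mu$ and $f$ these lower bounds
grow linearly with the area of $\Omega$.
\end{remark}

\begin{remark}
By \cite[Theorem 3.1]{IT}, a bounded number of nodes in each of our $N$ squares is
determining. By (iii) and invariance of domain, fewer than $N$ continuous
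functionals cannot separate the points of any attractor that meets $\mathcal O$.
So the length $(\mu\nu/\mathbf F_\infty)^{1/2}$ of \cite{IT} is, up to a constant,
the scale at which the observed motion has independent degrees of freedom.
\end{remark}

\begin{remark}
The theorem describes an open set of solutions. It does not exclude other
attractors of small dimension, so it concerns the largest minimal attractor and
not the smallest. As in \cite{IMT}, the period of the force decreases with the
viscosity. The friction is used essentially, and we make no claim for $\mu=0$.
\end{remark}

\section{A chaotic vortex for the damped Navier--Stokes equations in the plane}
\label{S:vortex}

In this section we prove Proposition~\ref{P:cell}. By Lemma~\ref{L:quad} there is
a quadratic vector field
\begin{equation}\label{X}
X(y)=X_2(y)+X_1y+X_0,\qquad y\in\R^n,
\end{equation}
with an expanding trap of index one. Here $X_2$ is homogeneous of degree two and
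$X_1$ is a matrix. We fix this field and set $d=n(n+1)/2$. We shall construct a
vortex with $4d$ neutral modes, all other modes being stable, and then reproduce
\eqref{X} on the neutral modes.

\subsection*{Radial vortices}
We use polar coordinates $r,\theta$ and write
$J(a,b)=\nabla^\perp a\cdot\nabla b=r^{-1}(a_rb_\theta-a_\theta b_r)$. Let
$\vphi(r)$ be a smooth compactly supported vorticity, constant near the origin.
Its velocity is $V(r)x^\perp$, where $V(r)=r^{-2}\int_0^r\vphi(s)s\,ds$. Outside
the support, $V=\Gamma/r^2$ with $\Gamma=\int_0^\infty\vphi(s)s\,ds$. The
linearized Euler operator is
\[
\mathcal E\zeta=-V\partial_\theta\zeta+K\zeta,\qquad
K\zeta=-J(\Delta^{-1}\zeta,\vphi).
\]
We consider it in the complex space
$\mathcal H=L_2(\R^2,\langle x\rangle^4dx)\subset L_1\cap L_2$, where $K$ is
compact.

Let $p$ vary in a finite-dimensional space of real radial functions in
$C_c^\infty(\R^2\setminus\{0\})$ with zero integral, and let $V_p$ correspond to
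$\vphi+p$. Fix a smooth function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on
$[2,\infty)$. For small $\nu\ge0$ we set
\[
U_{p,\nu}=V_p(r)\chi(\nu r)x^\perp,
\]
and denote by $\mathcal E_{p,\nu}$ the sum of $\nu\Delta$ and the Euler operator
linearized at $U_{p,\nu}$. The next lemma follows the perturbation argument of
\cite{ABC}.

\begin{lemma}\label{L:cont}
For small $\nu$, the spectrum of $\mathcal E_{p,\nu}$ in $\Re\lambda\ge1/2$
consists of finitely many eigenvalues of finite multiplicity. Let
$(p,\nu)\to(p_0,0)$. Then any closed subset of this half-plane that is free of the
spectrum of $\mathcal E_{p_0,0}$ is eventually free of the spectrum of
$\mathcal E_{p,\nu}$, and the Riesz projections along contours in it converge in
norm.
\end{lemma}

\begin{proof}
Write $\mathcal E_{p,\nu}=A_{p,\nu}+K_{p,\nu}$, where $A_{p,\nu}$ contains the
diffusion and the rotation. The cut-off adds a vorticity gradient $O(\nu^3)$
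supported in $r\le2/\nu$. Since
$\|\nabla^\perp\Delta^{-1}\zeta\|_{L_4}\le C\|\zeta\|_{\mathcal H}$, it changes
$K$ by $O(\nu^{1/2})$ in norm. Hence $K_{p,\nu}\to K_{p_0,0}$ in norm.

The weight is radial, so
$\Re(A_{p,\nu}\zeta,\zeta)_{\mathcal H}\le C\nu\|\zeta\|_{\mathcal H}^2$. Therefore
$\mathcal R=(\lambda-A_{p,\nu})^{-1}$ has norm at most $4$ for $\Re\lambda\ge1/2$.
The generators and their adjoints converge on the core $C_c^\infty$, and on this
core $\mathcal R$ and $\mathcal R^*$ are $O(1/|\lambda|)$. So $\mathcal R$ and
$\mathcal R^*$ converge strongly, uniformly in the half-plane. By compactness,
$\mathcal RK_{p,\nu}$ and $\mathcal RK_{p,\nu}\mathcal R$ converge in norm,
uniformly in $\lambda$, and tend to zero as $|\lambda|\to\infty$. The assertions
follow from the analytic Fredholm theorem and the identity
\[
(\lambda-\mathcal E_{p,\nu})^{-1}=
\mathcal R+(I-\mathcal RK_{p,\nu})^{-1}\mathcal RK_{p,\nu}\mathcal R.\qedhere
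\]
\end{proof}

The following lemma is proved in the Appendix.

\begin{lemma}\label{L:profile}
There are an integer $k_1\ge2$ and a profile $\vphi$ as above, with
$\|\vphi\|_\infty<5$ and $\Gamma\ne0$, that has the following property. Let
\[
k_j=4^{j-1}k_1,\qquad S=\{k_j,\,2k_j:\ 1\le j\le d\}.
\]
The only point of the spectrum of $\mathcal E$ in $\Re\lambda\ge1$ is $\lambda=1$.
It is a semisimple eigenvalue, with exactly one eigenfunction of the form
$\zeta_k(r)e^{ik\theta}$ for each $k\in\pm S$ and no others.
\end{lemma}

Let $\Psi_k=\psi_k(r)e^{ik\theta}$ be the stream function of this eigenfunction.
It solves the Rayleigh equation
\begin{equation}\label{ray}
\psi_k''+\frac{\psi_k'}r-\frac{k^2\psi_k}{r^2}=\zeta_k=\frac{ik\vphi'h_k}r,
\qquad h_k=\frac{\psi_k}{\lambda_k+ikV},
\end{equation}
where $\lambda_k=1$. We normalize it by $\psi_k=r^{|k|}$ near the origin. Direct
substitution shows that $\Xi_k=h_k(r)e^{-ik\theta}$ is the corresponding
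eigenfunction of the transposed operator. By semisimplicity
$\int\Xi_k\Delta\Psi_k\,dx\ne0$. Outside the support of $\vphi$ we have
\begin{equation}\label{poles}
\psi_k=\beta_kr^{-|k|},\qquad h_k=\frac{\beta_kr^{2-|k|}}{r^2+ik\Gamma},
\end{equation}
and $\beta_k\ne0$ by uniqueness for \eqref{ray}. The rational functions $h_k$ have
different poles for different $k\in\pm S$. All the nondegeneracy that we need
comes from this fact.

For $\Psi\in C_c^\infty(\R^2)$ we define
\begin{align*}
m_{kl}(\Psi)&=\int\Xi_k\bigl(J(\Psi,\Delta\Psi_l)+J(\Psi_l,\Delta\Psi)\bigr)dx,
&&k,l\in\pm S,\\
q_k&=\int\Xi_{2k}\,J(\Psi_k,\Delta\Psi_k)\,dx,&&k=k_1,\dots,k_d.
\end{align*}
When $\vphi$ is replaced by $\vphi+p$, the eigenvalue in the angular mode $k$
continues to a smooth function $\lambda_k(p)$. Indeed, on a fixed mode the
perturbation is a bounded operator.

\begin{lemma}\label{L:nondeg}
The profile in Lemma~\ref{L:profile} can be chosen so that in addition:
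\begin{itemize}
\item[(i)] the map $\Psi\mapsto(m_{kl}(\Psi))$, on complex-valued $\Psi$, is onto
the space of all complex matrices;
\item[(ii)] for a suitable space of real perturbations $p$, the map
$p\mapsto(\lambda_k(p))_{k\in S}\in\mathbb C^{2d}$ is a local diffeomorphism at
$p=0$;
\item[(iii)] $q_k\ne0$ for $k=k_1,\dots,k_d$.
\end{itemize}
\end{lemma}

\begin{proof}
We first show that (i) and (ii) hold for every profile as in
Lemma~\ref{L:profile}. Let $I$ be an interval of radii beyond the support of
$\vphi$. If $\Psi$ is supported in the annulus $r\in I$, then
$m_{kl}(\Psi)=\int\Psi\,\Delta J(\Xi_k,\Psi_l)\,dx$, and
\[
J(\Xi_k,\Psi_l)=\frac ir\,(l\,h_k'\psi_l+k\,h_k\psi_l')\,e^{i(l-k)\theta}.
\]
By \eqref{poles}, the radial factor of $\Delta J(\Xi_k,\Psi_l)$ is a rational
function with poles of order four at $r^2=-ik\Gamma$ and no other nonzero poles.
The angular factor determines $l-k$ and the poles determine $k$. So these
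functions are linearly independent on the annulus, which proves (i).

Now let $p$ be supported in $I$. Its derivative $g=p'$ is an arbitrary real
function in $C_c^\infty(I)$ with $\int g\,dr=\int gr^2dr=0$, and $V_p=V$ outside
$I$. First-order perturbation theory gives
\[
\delta\lambda_k=c_k\int_Ig\,h_k\psi_k\,dr,\qquad c_k\ne0.
\]
The functions $1$, $r^2$ and $h_k\psi_k$, $k\in\pm S$, are linearly independent
over $\mathbb C$, again because of their poles. Since
$h_{-k}\psi_{-k}=\overline{h_k\psi_k}$, the real and imaginary parts of
$\delta\lambda_k$, $k\in S$, are independent functionals of $g$. This proves (ii).

Integration by parts and \eqref{ray} give
\[
q_k=-2\pi k^2\int_0^\infty G_k\,\vphi'\,dr,\qquad
G_k=r^{-1}(2h_{2k}\psi_k'+h_{2k}'\psi_k)h_k.
\]
Suppose that $g$ is such that all $\delta\lambda_l$ vanish. To the left of $I$ the
equation \eqref{ray} and its initial data are then unchanged to first order. Hence
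$G_k$ is unchanged to first order on the support of $\vphi$, and
$\delta q_k=-2\pi k^2\int_IG_kg\,dr$. On $I$ the function $G_k$ is rational with
double poles at $r^2=-2ik\Gamma$. So it is not a linear combination of $1$, $r^2$
and the $h_l\psi_l$, whose nonzero poles are simple. Therefore $\delta q_k$ does
not vanish identically on the common kernel of the $\delta\lambda_l$.

Choose $g$ in this kernel with $\delta q_k\ne0$ for all $k=k_1,\dots,k_d$. By (ii)
and the implicit function theorem, $g$ is tangent to a curve of profiles along
which all $\lambda_l$ equal $1$. At nearby points of this curve other than $\vphi$,
all $q_k$ are nonzero. By Lemma~\ref{L:cont} these profiles retain the properties
in Lemma~\ref{L:profile}, and so they also satisfy (i) and (ii).
\end{proof}

\subsection*{Small viscosity}
Fix the profile of Lemma~\ref{L:nondeg} and the space of perturbations in (ii). By
Lemma~\ref{L:cont}, for small $p$ and $\nu$ the operator $\mathcal E_{p,\nu}$ has
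one simple eigenvalue $\lambda_k(p,\nu)$ near $1$ in each mode $k\in\pm S$. The
rest of its spectrum lies in $\Re\lambda\le1-\delta$ for some $\delta>0$. The
eigenvalues are continuous in $p$ and converge uniformly to $\lambda_k(p)$ as
$\nu\to0$. By (ii) and Brouwer's theorem there are $p_\nu\to0$ with
$\lambda_k(p_\nu,\nu)=1$ for all $k$.

The Riesz projections converge in norm. We may therefore choose eigenfunctions
$Z_k^\nu\to\Delta\Psi_k$ in $\mathcal H$ and transposed eigenfunctions
$\Xi_k^\nu\to\Xi_k$ in the dual space. With $V^\nu=V_{p_\nu}\chi(\nu r)$,
differentiation of the eigenvalue equation gives
\[
(1-\nu\Delta+ikV^\nu)\nabla Z_k^\nu=
\nabla(K_{p_\nu,\nu}Z_k^\nu)-ikZ_k^\nu\nabla V^\nu.
\]
The right-hand side is bounded in $\mathcal H$, and hence so is $\nabla Z_k^\nu$.
It follows that $\nabla Z_k^\nu$ converges weakly in $\mathcal H$ and that the
velocities $w_k=\nabla^\perp\Delta^{-1}Z_k^\nu$ converge uniformly. Thus the
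viscous analogues of $m_{kl}(\Psi)$ and $q_k$ converge to the inviscid ones, and
(i) and (iii) of Lemma~\ref{L:nondeg} hold for small $\nu>0$.

We fix such a $\nu=\nu_0$ and put $U_0=U_{p_\nu,\nu}$. This field is smooth and
compactly supported. Taking $\nu_0$ small enough, we also have
\begin{equation}\label{five}
\|(1-\nu\Delta)\rot U_0\|_\infty<5.
\end{equation}

\subsection*{Velocity formulation}
For a divergence-free $U\in C_c^\infty$ let
\[
\mathcal L_Uv=\nu\Delta v-v-P\div(U\otimes v+v\otimes U).
\]
By Duhamel's formula and \eqref{oseen}, $\mathcal L_U$ generates a semigroup on $Y$
that differs from $e^{-t}e^{\nu t\Delta}$ by compact operators. Hence its spectrum
in $\Re\lambda>-1$ consists of isolated eigenvalues of finite multiplicity, and
they determine the growth of the semigroup \cite[Ch.~V.3]{EN}. The same formula
defines operators $e^{t\mathcal L_U}P\div:\mathcal Z\to Y$ of norm $O(t^{-1/2})$
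for $t\le1$. Both families depend analytically on $U$ in any finite-dimensional
space of such fields.

The operator $\rot$ is injective on $Y$ and intertwines $\mathcal L_{U_0}$ with
$\mathcal E_{p_\nu,\nu}-1$. The vorticity of an eigenfunction of
$\mathcal L_{U_0}$ with $\Re\lambda\ge0$ solves $(\lambda+1-\nu\Delta)\zeta=g$ with
compactly supported $g$. So it decays exponentially and belongs to $\mathcal H$.
By induction the same is true for generalized eigenfunctions. Conversely,
\[
w_k=-(1-\nu\Delta)^{-1}P\div(U_0\otimes w_k+w_k\otimes U_0),
\]
so the real and imaginary parts of $w_k$ belong to $Y$ by \eqref{oseen}. It follows
that $e^{t\mathcal L_{U_0}}$ converges exponentially, as $t\to\infty$, to a
projection $\Pi$ onto the $4d$-dimensional space
\[
\mathcal N=\ker\mathcal L_{U_0}=
\operatorname{Span}_\R\{\Re w_k,\ \Im w_k:\ k\in S\}.
\]
The limit of $e^{t\mathcal L_{U_0}}P\div$ is a bounded operator
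$\Pi P\div:\mathcal Z\to\mathcal N$. If $\rot\div F\in\mathcal H$, the coefficient
of $w_k$ in $\Pi P\div F$ is a fixed nonzero multiple of
$\int\Xi_k^\nu\rot\div F\,dx$.

The viscous forms of (i) and (iii) now have the following meaning. First, there is
a finite-dimensional space $\mathcal V$ of divergence-free fields in $C_c^\infty$
such that the linear map
\begin{equation}\label{onto}
\mathcal V\ni v\longmapsto
\bigl(z\mapsto-\Pi P\div(v\otimes z+z\otimes v)\bigr)
\in\operatorname{End}\mathcal N
\end{equation}
is onto. Second, let $e_j=w_{k_j}+\overline{w_{k_j}}$ and
$\mathcal Q(z)=-\Pi P\div(z\otimes z)$. The numbers $0$ and $\pm k_i\pm k_j$,
$i\ne j$, do not belong to $\pm S$. Therefore
\begin{equation}\label{squares}
\mathcal Q\Bigl(\sum_{j=1}^ds_je_j\Bigr)=\sum_{j=1}^ds_j^2g_j,
\end{equation}
where $g_j$ is a nonzero element of the angular modes $\pm2k_j$. In particular, the
$2d$ vectors $e_j$, $g_j$ are linearly independent.

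\subsection*{Choice of the force}
Let $\ell_1,\dots,\ell_d$ be the linear forms $y_i$ and $y_i+y_{i'}$, $i<i'$, on
$\R^n$. Their squares span the quadratic forms, so
$X_2(y)=\sum_j\ell_j(y)^2\,b_j$ with some $b_j\in\R^n$. The map
$Ey=\sum_j\ell_j(y)e_j$ is injective. We choose a linear map
$R:\mathcal N\to\R^n$ with $RE=I$ and $Rg_j=b_j$. By \eqref{squares},
$R\mathcal Q(Ey)=X_2(y)$. By \eqref{onto} there are $v_1\in\mathcal V$ and a matrix
field $F_1\in C_c^\infty$ such that
\[
-R\Pi P\div(v_1\otimes Ey+Ey\otimes v_1)=X_1y,\qquad R\Pi P\div F_1=X_0.
\]
Setting $\mathcal F(w)=F_1-v_1\otimes w-w\otimes v_1-w\otimes w$, we obtain
\begin{equation}\label{real}
R\Pi P\div\mathcal F(Ey)=X(y).
\end{equation}

Next we make the directions in $\ker R$ stable. For small $v\in\mathcal V$ let
$\Pi_v$ be the spectral projection of $\mathcal L_{U_0+v}$ that continues $\Pi$.
The semigroup decays exponentially on its kernel. We identify the range of $\Pi_v$
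with $\mathcal N$ by means of $\Pi_v|_{\mathcal N}$. Then the generator on this
range becomes an analytic function $\mathbf M(v)\in\operatorname{End}\mathcal N$.
We have $\mathbf M(0)=0$, and $D\mathbf M(0)$ is the surjective map \eqref{onto}.
So for small $s>0$ there are $v(s)\to0$ with
\[
\mathbf M(v(s))=-s(I-ER).
\]
Let $\mathcal L_s=\mathcal L_{U_0+v(s)}$. Then $e^{t\mathcal L_s}$ converges
exponentially to the projection $E_sR_s$ of rank $n$, where
\[
E_s=\Pi_{v(s)}E,\qquad R_s=R\,(\Pi_{v(s)}|_{\mathcal N})^{-1}\Pi_{v(s)}.
\]
As $s\to0$ we have $E_s\to E$ and $R_sP\div\to R\Pi P\div$ in norm. By
\eqref{real}, the coefficients of the quadratic field
$X^s(y)=R_sP\div\mathcal F(E_sy)$ converge to those of $X$. By property (a), $X^s$
has an expanding trap of index one for small $s$. We fix such an $s$.

For $\rho>0$ we put $U=U_0+v(s)+\rho v_1$ and define the force by
\[
\div F_0=(1-\nu\Delta)U+\div(U\otimes U)+\rho^2\div F_1.
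\]
Since $U$ has a compactly supported stream function, $F_0$ can be taken in
$C_c^\infty$. Since $U_0\cdot\nabla\rot U_0=0$, the bound \eqref{five} gives
$\|\rot\div F_0\|_\infty<5$ if $s$ and $\rho$ are small.

The substitution $W=U+\rho w$, $\tau=\rho t$ turns \eqref{cell} into
\[
\partial_\tau w=\rho^{-1}\mathcal L_sw+P\div\mathcal F(w).
\]
We write $w=E_sy+\eta$ with $\eta\in\ker R_s$. Then
$\partial_\tau y=R_sP\div\mathcal F(E_sy+\eta)$. The equation for $\eta$ has the
form required in Lemma~\ref{L:fast}, with $\Lambda=1/\rho$ and
$\mathcal T(t)=e^{t\mathcal L_s}(I-E_sR_s)P\div$. By that lemma and properties (b)
and (a), the system for $(y,\eta)$ has an expanding trap of index one for small
$\rho$. Its maps $\alpha$ act on the $y$-component only. We equip $Y$ with the
equivalent norm $\rho^{-1}\max(|R_sw|,\|w-E_sR_sw\|_Y)$, for which
$W\mapsto(y,\eta)$ is an affine isometry. We take for $\ell$ a multiple of $R_s$.
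Proposition~\ref{P:cell} is proved.

\section{Appendix. Proof of auxiliary lemmas}\label{S:App}

\begin{lemma}\label{L:fast}
Let $\mathcal Y$, $\mathcal Z$ be Banach spaces. Let $e^{t\mathcal G}$ be a
strongly continuous semigroup on $\mathcal Y$, and let
$\mathcal T(t):\mathcal Z\to\mathcal Y$, $t>0$, be a continuous family of operators
with
\[
\|e^{t\mathcal G}\|\le Ce^{-\delta t},\qquad
\|\mathcal T(t)\|\le Ct^{-1/2}e^{-\delta t},\qquad\delta>0.
\]
Let $G$ and $H$ be continuous polynomial maps of $\R^n\times\mathcal Y$ into $\R^n$
and $\mathcal Z$. Consider the system
\[
\dot y=G(y,\eta),\qquad
\eta(t)=e^{\Lambda t\mathcal G}\eta(0)+
\int_0^t\mathcal T(\Lambda(t-s))H(y(s),\eta(s))\,ds.
\]
Suppose that the flow $\phi^t$ of $G(\cdot,0)$ is uniformly bounded on
$\mathcal U\times[0,T]$. Then for large $\Lambda$ the solutions starting in
$\mathcal U\times\{\|\eta\|<2\}$ are uniformly bounded on $[0,T]$. As
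$\Lambda\to\infty$, the time-$T$ map converges in $C^1$ on this set to
$(y,\eta)\mapsto(\phi^T(y),0)$.
\end{lemma}

\begin{proof}
As long as the solution stays in a fixed large ball, we have
$\|\eta(t)\|\le2Ce^{-\delta\Lambda t}+C'/\Lambda$. So $\eta$ is $O(1/\Lambda)$ in
$L_1(0,T)$, and Gronwall's lemma gives $y(t)-\phi^t(y(0))=O(1/\Lambda)$. For large
$\Lambda$ the solution therefore stays in the ball up to time $T$, and
$\eta(T)=O(1/\Lambda)$.

Let $(\xi,\xi')$ solve the linearized system with initial norm at most $1$, and let
$K$ be its maximal norm on $[0,T]$. In the same way,
\[
\|\xi'(t)\|\le Ce^{-\delta\Lambda t}+C'K/\Lambda,\qquad
|\xi(t)|\le C'(1+K/\Lambda).
\]
Hence $K$ is bounded, and $\xi'$ is $O(1/\Lambda)$ both in $L_1(0,T)$ and at $t=T$.
The difference $G_y(y,\eta)-G_y(\phi^t(y(0)),0)$ is also $O(1/\Lambda)$ in
$L_1(0,T)$. Thus $\xi(T)=D\phi^T\xi(0)+O(1/\Lambda)$.
\end{proof}

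\begin{lemma}\label{L:quad}
Some polynomial vector field of degree at most two has an expanding trap of index
one.
\end{lemma}

\begin{proof}
Let $A$ be the automorphism of $\mathbb T^2$ with matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $l$ be a linear
form with $l\circ A=e^\lambda l$, $\lambda>0$. On the manifold
$\mathcal M=(\mathbb T^2\times\R)/\bigl((z,s+1)\sim(Az,s)\bigr)$ consider the flow
$s\mapsto s+t$. It multiplies the nonvanishing form $\alpha=e^{\lambda s}l(dz)$ by
$e^{\lambda t}$. For $t\ge0$ its derivative is bounded on $\ker\alpha$.

The manifold $\mathcal M$ is parallelizable, so its normal bundle in a Euclidean
space of large dimension is trivial. A tubular neighborhood is then a product
$\mathcal M\times B$ with a ball $B$. We extend the flow by $\dot y=-y$ on $B$ and
pull $\alpha$ back. After multiplying $\alpha$ by a large constant we have, in the
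ambient norm, $1\le\|\alpha_z\|\le b$ and
\[
\alpha\circ D\phi^t=e^{\lambda t}\alpha,\qquad
\|D\phi^t\xi\|\le e^{\lambda t}|\alpha\xi|+b\|\xi\|,
\]
with $b$ independent of $t\ge0$. So this neighborhood is an expanding trap as soon
as $M=e^{\lambda T}>10b$. By the Weierstrass theorem and property (a), some
polynomial field $\mathcal P$ has an expanding trap $\mathcal U$ of index one.

Suppose that $\mathcal P$ has degree $k\ge3$. Write
$\mathcal P(y)=\widetilde{\mathcal P}(y,y\otimes y)$, where
$\widetilde{\mathcal P}$ has degree at most $\lceil k/2\rceil$. The system
\[
\dot y=\widetilde{\mathcal P}(y,y'/\ve),\qquad
\dot y'=-\Lambda(y'-\ve\,y\otimes y)
\]
has degree less than $k$. For small fixed $\ve$ we apply Lemma~\ref{L:fast} in the
variables $y$ and $\eta=y'-\ve\,y\otimes y$. As $\Lambda\to\infty$, the time-$T$ map
converges in $C^1$ on $\mathcal U\times\{|y'|<1\}$ to
$(\phi^T(y),\ve\,\phi^T(y)\otimes\phi^T(y))$, where $\phi^t$ is now the flow of
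$\mathcal P$. This map is $C^1$-close to $(\phi^T(y),0)$. By (b) and (a), the new
system has an expanding trap of index one. Finitely many such steps reduce the
degree to two.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:profile}]
We combine the classical instability of an annulus of uniform vorticity \cite{MT}
with a separation of scales. For the smoothing of piecewise constant unstable
vortices, compare \cite{CFMS}.

The operator $\mathcal E$ commutes with rotations and vanishes on radial functions.
The mode $-m$ is conjugate to the mode $m$, so we consider $m\ge1$. For
$\zeta=r^{-1}\vphi'(r)h(r)e^{im\theta}$ we have
$\mathcal E\zeta=-ir^{-1}\vphi'(B_mh)e^{im\theta}$, where
\[
B_mh(r)=mV(r)h(r)+\frac12\int
\Bigl(\frac{\min(r,s)}{\max(r,s)}\Bigr)^mh(s)\,d\vphi(s).
\]
Every generalized eigenfunction with $\Re\lambda>0$ has this form with bounded $h$,
as one sees by dividing its equation by $\lambda+imV$. So the eigenvalues of
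$\mathcal E$ with $\Re\lambda>0$, with their multiplicities, are the numbers
$-i\beta$, where $\beta$ is an eigenvalue of $B_m$ in $L_2(|d\vphi|)$ with
$\Im\beta>0$.

\emph{One annulus.} Let $\vphi=A$ for $\sqrt a<r<1$ and $\vphi=0$ elsewhere, and add
a rigid rotation with angular velocity $c$. With $t=m(1-a)/2$, the operator $B_m$
is the matrix
\begin{equation}\label{matrix}
mc\,I+\frac A2\begin{pmatrix}1&-a^{m/2}\\a^{m/2}&2t-1\end{pmatrix}.
\end{equation}
Its eigenvalues are
\[
mc+\frac A2\Bigl(t\pm\sqrt{-g(t)}\Bigr),\qquad g(t)=e^{-\sigma t}-(1-t)^2,
\qquad\sigma=\frac{2\log(1/a)}{1-a}\,.
\]
As $a\to1$ we have $\sigma\to2$. Hence $g(0.8)>0.16$ for $a$ close to $1$. Also
$g(0)=0$, $g'$ is strictly concave, and $g'<0$ for $t\ge1$. So $g$ has a unique
maximum point $t_*\in(0,1)$ on $[0,\infty)$. This point depends continuously on $a$
and has a positive limit as $a\to1$. Consequently, for every large integer $k$
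there is $a=a(k)$ with $2t_*/(1-a)=k$, and $a(k)\to1$. We set
\[
A(k)=2/\sqrt{g(t_*)}<5,\qquad c(k)=-A(k)t_*/(2k).
\]
For these values, \eqref{matrix} has the simple eigenvalue $\beta=i$ when $m=k$.
All its other eigenvalues, for all $m$, have $\Im\beta<1$. The map
$(A,c)\mapsto\beta$ is a local diffeomorphism. Moreover, $k\,c(k)$ has a negative
limit. So if $k_1$ is large, the numbers $c(k)$, $k\in S$, are distinct and lie in
$(-1,0)$.

\emph{Several annuli.} Enumerate $S$ as $m_1,\dots,m_{2d}$. Let $a_j=a(m_j)$, let
$(A_j,c_j)$ vary near $(A(m_j),c(m_j))$, and put $c_{2d+1}=0$ and $r_j=\ve^{-2j}$.
Consider the step function
\[
\sum_{j=1}^{2d}\Bigl(A_j\mathbf 1_{(\sqrt{a_j}\,r_j,\;r_j)}
+2(c_j-c_{j+1})\mathbf 1_{(0,\;r_j/\ve)}\Bigr).
\]
The discs make the $j$th annulus rotate with angular velocity $c_j+o(1)$ as
$\ve\to0$. We replace the jump at each radius $\bar r$ by a monotone transition,
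distributed as $\bar r(1+\ve s)$, where $s$ has a fixed smooth probability density
on $[-1,1]$. The resulting profile $\vphi$ is smooth and satisfies
$\|\vphi\|_\infty<5$. For small $\ve$ we have
$\Gamma=c_{2d}(r_{2d}/\ve)^2(1+o(1))\ne0$. Using $s$ as a coordinate in each of the
$6d$ transition layers, we identify $L_2(|d\vphi|)$ with a fixed space.

The block of $B_m$ belonging to a single layer is self-adjoint, since $d\vphi$ has
one sign there. The blocks linking different layers have norm at most
$C\vartheta^m$, with $C$ and $\vartheta<1$ independent of small $\ve$. Hence the
spectrum of $B_m$ lies in $|\Im\beta|\le1/2$ for $m\ge m_*$, where $m_*$ does not
depend on $\ve$.

For each $m<m_*$, the operator $B_m$ converges in norm as $\ve\to0$, uniformly in
the parameters. The limit is the direct sum of the matrices \eqref{matrix} for the
$2d$ annuli and of a self-adjoint operator. The matrices act on functions that are
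constant in each layer of an annulus. The self-adjoint operator acts on the
functions with zero mean in these layers and on the layers of the discs.

Therefore there is $\delta>0$ such that, for small $\ve$ and for parameters close to
the chosen values, the spectrum of $B_m$ in $\Im\beta\ge1-\delta$ is empty when
$m\notin S$. When $m=m_j$ it consists of one simple eigenvalue $\beta_j$. The map
$(A_j,c_j)_j\mapsto(\beta_j)_j$ is continuous and converges uniformly to a local
diffeomorphism that takes the value $(i,\dots,i)$. By Brouwer's theorem, for small
$\ve$ the parameters can be chosen so that every $\beta_j$ equals $i$. Then
$\lambda=-i\beta_j=1$, as required.
\end{proof}

\end{document}
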